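\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\IA}{{\mathbb A}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IF}{{\mathbb F}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\km}{{\mathcal M}}
\newcommand{\kn}{{\mathcal N}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\ku}{{\mathcal U}}
\newcommand{\tB}{\widetilde B}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Birkhoff's theorem in dimension two}
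\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a germ of plane curve. We show that all local systems on the
complement of $C$ are algebraizable if and only if $C$ is
quasi-homogeneous, and that rank two suffices to decide this. If $C$ is not
semi-quasi-homogeneous, some irreducible local system is not even a
subquotient of an algebraic one. This rests on a theorem valid in every
dimension: an irreducible representation of the fundamental group of a dual
complex that occurs in an algebraic local system has algebraic traces.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The algebraization of flat connections}

In one variable, the local theory of linear differential equations is
algebraic. By a theorem of Birkhoff \cite{Bi}, every germ of meromorphic
connection is isomorphic to one with rational coefficients. The extension
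theorem of Katz and Gabber \cite{Ka} plays the same role for \'etale
sheaves. Both results allow local questions to be studied by global methods.

In two variables a good deal of this remains true. A reduced curve germ is
analytically equivalent to an algebraic one \cite{Ar}. The finite coverings
of its complement are then algebraic, and so are the local systems of rank
one. One may therefore ask whether Birkhoff's theorem holds for flat
connections with poles on a plane curve, at least when the singularities are
regular. By Deligne's correspondence \cite{De} this is a question about local
systems. We determine here the curves for which the answer is positive.

Let $C\subset(\IC^2,0)$ be a reduced curve germ, let $B$ be a small ball,
which we shrink freely, and let $V$ be a complex local system on
$B\setminus C$. An \emph{algebraic model} consists of a smooth
quasi-projective surface $X$, an isomorphism of analytic germs
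$(\IC^2,0)\cong(X,o)$, a dense Zariski open set $U\subset X$ disjoint from
$C$, and a local system $W$ on $U$. We call $V$ \emph{algebraizable} if
$V|_{B\cap U}\cong W|_{B\cap U}$ for some algebraic model. We say that $V$
\emph{occurs in an algebraic local system} if $V|_{B\cap U}$ is a subquotient
of $W|_{B\cap U}$ for some model, with $W$ of any rank.

Recall that $C$ is quasi-homogeneous if, for suitable analytic coordinates
and positive weights, it has a weighted homogeneous equation. It is
semi-quasi-homogeneous if, for suitable coordinates and weights, the initial
form of its equation is reduced.

\begin{theorem}\label{th:main}--- Let $C$ be a reduced plane curve germ.
\begin{enumerate}
\item If $C$ is quasi-homogeneous, every local system on $B\setminus C$ is
algebraizable.
\item If $C$ is not quasi-homogeneous, there is an irreducible local system
of rank two on $B\setminus C$ that is not algebraizable.
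\item If $C$ is not semi-quasi-homogeneous, there is an irreducible local
system on $B\setminus C$ that occurs in no algebraic local system.
\end{enumerate}
\end{theorem}

Although local systems are topological objects, the answer depends on the
analytic type of $C$. The curves $x^4+y^5=0$ and $x^4+y^5+x^2y^3=0$ have the
same embedded topology, and the first falls under (1), the second under (2).
Part (3) applies to every branch with at least two Puiseux pairs. Two
questions are left open. We do not decide whether the conclusion of (3) holds
for the curves that are semi-quasi-homogeneous without being
quasi-homogeneous, and we prove no analogue of (1) for irregular connections.

Germs of plane foliations that are not algebraizable were found by Genzmer
and Teyssier \cite{GT}. Their argument uses an infinite-dimensional space of
analytic invariants, whereas the local systems of given rank form a
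finite-dimensional family. Our obstructions are global. For (2) we use the
classification of rank two local systems on quasi-projective varieties, due
to Corlette and Simpson \cite{CS} and to Loray, Pereira and Touzet
\cite{LPT}. For (3) we use de Jong's conjecture, proved by Gaitsgory, by a
method that is due to Drinfeld \cite{Dr} (see also \cite{dJE}).

The proof is arranged as follows. We first attach to $C$ a weighted tangent
cone, and construct on its base a local system of rank two that is not a
pull-back (Proposition \ref{prop:primitive}). We then prove a rigidity
theorem for normal singularities of any dimension, which is of interest in
its own right: an irreducible representation of the fundamental group of the
dual complex can occur in an algebraic local system only if its traces are
algebraic numbers (Theorem \ref{th:rigid}). The facts on local fundamental
groups that this requires are collected in an appendix.

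Next we transport local systems from the cone to $C$ (Proposition
\ref{prop:glue}). When the cone is not reduced, this produces a finite
covering whose resolution graph contains a cycle, and (3) follows. Finally we
show that an algebraization of the transported rank two system yields a
pencil of curves, and that two members of the pencil provide coordinates in
which $C$ is equal to its cone.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The quasi-homogeneous model and its local systems}
\label{sec:model}

Give coordinates $x,y$ coprime positive weights $a,b$, and write
$t\cdot(x,y)=(t^ax,t^by)$. The orbits of $\IC^*$ are the fibres of
\[
\pi:\IC^2\setminus\{0\}\longrightarrow E=\IP^1,\qquad
(x,y)\longmapsto(x^b:y^a).
\]
The fibre over $s\in E$ has the equation $h_s^{\mu_s}=0$, where $h_s$ is an
irreducible weighted homogeneous polynomial. The multiplicity $\mu_s$ is $b$
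for the axis $x=0$, it is $a$ for the axis $y=0$, and it is $1$ otherwise.

By Hensel's lemma the initial form of an irreducible germ is, up to a
constant, a power of some $h_s$. Hence $C$ has an equation
\begin{equation}\label{eq:factor}
f=\prod_{s\in\Sigma}f_s,\qquad \ini(f_s)=h_s^{n_s},\quad n_s\geq1,
\end{equation}
where $\Sigma\subset E$ is finite and not empty. Put
$S=\Sigma\cup\{s\mid\mu_s>1\}$. The set $S\setminus\Sigma$ has at most two
elements, and if it has two, their multiplicities are coprime.

\begin{lemma}\label{lem:weights}--- If $C$ is neither smooth nor a node, the
coordinates and the weights can be chosen so that $|S|\geq3$.
\end{lemma}

\begin{proof}
If the ordinary tangent cone is reduced, it consists of at least three lines
and we take $a=b=1$. Otherwise let $y=0$ be a multiple line. After a
substitution $y\mapsto y+c(x)$, the union of the branches tangent to this
line has a Weierstrass equation
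\[
f'=y^m+c_2(x)y^{m-2}+\dots+c_m(x),\qquad m\geq2,\quad \ord c_i>i.
\]
Since $f'$ is reduced, not all $c_i$ vanish. Define $a$ and $b$ by
$b/a=\min_i(\ord c_i)/i$. Then $b\geq2$, so the axis $x=0$ gives a point of
$S$. The form $\ini(f')$ is prime to $x$ and has a factor $y^a-cx^b$ with
$c\neq0$. If $a>1$, this factor and the axis $y=0$ give two more points. If
$a=1$, the roots of $\ini(f')(1,y)$ have sum zero and are not all zero, so at
least two of them are distinct.
\end{proof}

Smooth germs and nodes are quasi-homogeneous. We exclude them from now on and
fix a choice as in the lemma. Let $\gamma_s$ be a loop around $s$, and
consider the quotient
\[
\Lambda=\Big\langle\,\gamma_s\ (s\in S)\ \Big|\ \prod_{s\in S}\gamma_s=1,\ \
\gamma_s^{\mu_s}=1\ \ (s\in S\setminus\Sigma)\Big\rangle
\]
of $\pi_1(E\setminus S)$. We number $S=\{s_1,\dots,s_r\}$ so that
$s_3,\dots,s_r\in\Sigma$, and take the product in this order. For a
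homomorphism $\tau$ defined on $\Lambda$ we write $M_s=\tau(\gamma_s)$, with
$M_s=1$ for $s\notin S$. The image in $\PGL_2$ of a matrix, or of a local
system of rank two, is indicated by the letter $\IP$.

\begin{lemma}\label{lem:tau}--- There is a homomorphism
$\tau:\Lambda\to\GL_2(\IC)$ such that
\begin{enumerate}
\item $\IP M_s$ has order exactly $\mu_s$ for $s\in S\setminus\Sigma$;
\item the ratios $\lambda_s$ of the eigenvalues of $M_s$, $s\in\Sigma$, are
multiplicatively independent;
\item the image of $\IP\tau$ is Zariski dense in $\PGL_2(\IC)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose the eigenvalues $\alpha_s,\beta_s$, with
$\lambda_s=\alpha_s/\beta_s$. For $s\in S\setminus\Sigma$ take a primitive
$\mu_s$-th root of unity and $1$. For $s\in\Sigma$ take any pairs satisfying
(2), and rescale one of them so that $\prod\alpha_s\beta_s=1$. Put
\[
M_{s_1}=\begin{pmatrix}\alpha_{s_1}&1\\0&\beta_{s_1}\end{pmatrix},\qquad
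M_{s_2}=\begin{pmatrix}\alpha_{s_2}&0\\c&\beta_{s_2}\end{pmatrix}.
\]
As $c$ varies, the trace of $M_{s_1}M_{s_2}$ takes every value. So we can
arrange that $(M_{s_1}M_{s_2})^{-1}$ has the eigenvalues
$\prod_{i\geq3}\alpha_{s_i}$ and $\prod_{i\geq3}\beta_{s_i}$, which are
distinct. In a basis of eigenvectors, let $M_{s_i}$ for $i\geq3$ be diagonal
with entries $\alpha_{s_i},\beta_{s_i}$. This defines $\tau$.

A common eigenvector would give a relation
$\prod_{s\in S}\lambda_s^{\pm1}=1$, whose $ab$-th power contradicts (2). Thus
the image of $\IP\tau$ is irreducible and infinite. If it were not dense, it
would lie in the normalizer of a maximal torus but not in the torus. At least
two of the $\IP M_s$ would then lie outside the torus, and these would have
order $2$. This is excluded by (1) and (2), because $a$ and $b$ are coprime.
\end{proof}

\begin{proposition}\label{prop:primitive}--- Let $\tau$ be as in Lemma
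\ref{lem:tau}. Let $\sigma$ be a $\PGL_2(\IC)$-local system with Zariski
dense monodromy on a Zariski open subset of $\IP^1$, and let $\sigma_u$ be
its monodromy around $u\in\IP^1$. Let $\varphi:E\to\IP^1$ be a finite
morphism with ramification indices $e_s$. Suppose that
\begin{equation}\label{eq:conj}
\IP M_s\ \text{ is conjugate to }\ \sigma_{\varphi(s)}^{\,e_s}\qquad
\text{for all }s\in E.
\end{equation}
Then $\varphi$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $e$ be the degree of $\varphi$. By \eqref{eq:conj}, the points that lie
over some $u$ with $\sigma_u$ of infinite order are exactly those of
$\Sigma$. Two of them cannot lie over the same $u$, since the $\lambda_s$ are
independent. Hence $e_s=e$ for all $s\in\Sigma$.

Put $m_u=e$ if $\sigma_u$ has infinite order, and let $m_u$ be the order of
$\sigma_u$ otherwise. In the second case $m_u$ divides $e_s\mu_s$ for every
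$s$ over $u$, because $M_s^{\mu_s}=1$. So in both cases $m_u$ divides the
multiplicity of each component of the fibre of $\varphi\circ\pi$ over $u$.

Suppose that $e>1$. As the monodromy of $\sigma$ is not cyclic, there are
three points $u_1,u_2,u_3$ with $m_{u_i}\geq2$, and we may take
$u_1\in\varphi(\Sigma)$. Let $P\to\IP^1$ be the simply connected Galois
covering branched to order $m_{u_i}$ over $u_i$ and nowhere else. Since
$\IC^2\setminus\{0\}$ is simply connected, $\varphi\circ\pi$ lifts to $P$.
The lift is constant on the connected fibres of $\pi$, so $\varphi$ factors
through a holomorphic map $E\to P$. Therefore $P$ is the Riemann sphere and
this map is onto. It follows that $u_1$ has a single preimage in $P$. The
finite Galois group fixes that point, so it is cyclic, and $P\to\IP^1$ has
only two branch points. This is a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
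\section{Deformations of representations and rigidity}
\label{sec:rigid}

Let $\Gamma$ be a finitely generated group. Its absolutely irreducible
representations of rank $n$ have a coarse moduli scheme $\km_n(\Gamma)$ of
finite type over $\IZ$, on which the coefficients of the characteristic
polynomials $P_{\rho(\gamma)}$ are regular functions. A closed point with
residue field $\IF$ is given by a representation
$\bar\rho:\Gamma\to\GL_n(\IF)$. The completed local ring at this point is the
universal deformation ring of $\bar\rho$, viewed as a representation of the
profinite completion $\widehat\Gamma$ (see \cite{Dr,dJE}). It is
topologically generated over the Witt vectors of $\IF$ by traces \cite{Car}.
The following statement was conjectured by de Jong \cite{dJ}, who reduced it
to curves, and proved by Gaitsgory \cite{Ga}.

\begin{theorem}\label{th:dJ}--- Let $U$ be a smooth geometrically connected
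variety over a finite field $k$, and let $\IF$ be a finite field of odd
characteristic different from that of $k$. For every continuous homomorphism
$\pi_1(U)\to\GL_n(\IF[[T]])$, the image of $\pi_1(U_{\bar k})$ is finite.
\end{theorem}

In the rest of this section $X$ is a normal complex variety of any dimension
$\geq2$, and $B$ is a small conical neighbourhood of a point $o\in X$. Let
$\tX\to X$ be a projective resolution whose reduced fibre $Z$ over $o$ is a
divisor with simple normal crossings, and let $\Delta$ be the dual complex of
$Z$. Let $U\subset X$ be a dense Zariski open set over which the resolution
is an isomorphism. The preimage of $B$ in $\tX$ is a manifold that retracts
onto $Z$. We thus have homomorphisms
\begin{equation}\label{eq:groups}
\Gamma=\pi_1(U)\longleftarrow G=\pi_1(B\cap U)\longrightarrow
\Pi=\pi_1(\Delta),
\end{equation}
and the one on the right is surjective.

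\begin{theorem}\label{th:rigid}--- Let $\rho:\Gamma\to\GL_n(\IC)$ be a
representation and let $\alpha:\Pi\to\GL_m(\IC)$ be an irreducible one. If
$\alpha|_G$ is a subquotient of $\rho|_G$, then all traces of $\alpha$ are
algebraic numbers.
\end{theorem}

The closest result known to us is that of Lasell and Ramachandran \cite{LR}:
if a local system on a smooth projective variety is trivial on the
normalization of a connected curve, it has finite monodromy on the curve
itself. Here $\rho$ may be ramified along $Z$, and nothing is assumed about
its other constituents. Finiteness is then false. At a cusp of a Hilbert
modular surface, $\Delta$ is a circle \cite{Hi}, and the tautological local
system of rank two contains a line on which $\Pi=\IZ$ acts through a unit of
infinite order.

\begin{proof}
We may assume that $U$ is affine and that $\rho$ is irreducible. Let
$\kn\subset\km_n(\Gamma)\times\km_m(\Pi)$ be the reduced closed subscheme
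defined by the condition that
\begin{equation}\label{eq:divides}
P_{\alpha(\gamma)}\ \text{ divides }\ P_{\rho(\gamma)}\qquad
\text{for all }\gamma\in G.
\end{equation}
Our pair is a complex point of $\kn$. Suppose that $\tr\alpha(\gamma_0)$ is
transcendental for some $\gamma_0\in\Pi$. This trace defines a function
$t:\kn\to\IA^1_\IZ$, and some component of $\kn$ dominates $\IA^1_\IZ$. By
generic smoothness $t$ is smooth at some closed point $z$ whose residue field
$\IF$ has odd characteristic $\ell$. Hence
\begin{equation}\label{eq:A}
A:=\widehat\ko_{\kn,z}/(\ell)\cong\IF[[t_1,\dots,t_d]],\qquad
t_1=t-t(z),\quad d\geq1.
\end{equation}
Write $z=(\bar\rho,\bar\alpha)$. We shall construct an automorphism of $A$
that fixes $t_1$.

Choose a smooth projective compactification of $U$ whose boundary has simple
normal crossings. There is a finitely generated ring $R\subset\IC$ over which
$X$, $o$, $\tX$, $U$, all strata of $Z$ and the compactification are defined,
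the last one being smooth over $R$ with relative normal crossings. By
Cassels' embedding theorem \cite{Cas}, $R$ embeds into $\IZ_p$ for infinitely
many primes $p$. Take such a $p$ that does not divide
$\ell\cdot|\GL_n(\IF)|$, and extend the embedding to an isomorphism
$\IC\cong\overline\IQ_p$. All our varieties are now defined over $\IQ_p$.

Let $\ku=U\times_X\Spec\ko^h_{X,o}$, formed over $\IQ_p$. By Proposition
\ref{prop:local}, its geometric fundamental group is $\widehat G$, and
$\widehat G\to\widehat\Pi$ extends to $\pi_1(\ku)$. Choose
$\Phi\in\pi_1(\ku)$ lifting the Frobenius of $\IF_p$. Conjugation by $\Phi$
acts compatibly on the profinite completions of the three groups in
\eqref{eq:groups}, and on $\widehat\Pi$ it is inner. There are only finitely
many homomorphisms $\Gamma\to\GL_n(\IF)$, so a power of $\Phi$ fixes
$\bar\rho$. We replace $\Phi$ by this power, which lifts the Frobenius of a
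finite extension $k$ of $\IF_p$.

Now $\Phi$ acts on the deformation ring of $\bar\rho$, and it acts trivially
on that of $\bar\alpha$. In their completed tensor product, consider the
ideal generated by the coefficients of the remainders in \eqref{eq:divides}.
Since ideals are closed, it does not change when $\gamma$ runs through
$\widehat G$ instead of $G$. So this ideal is stable under $\Phi$. Its
radical defines $\widehat\ko_{\kn,z}$, because $\kn$ is reduced and
excellent. We obtain an $\IF$-automorphism $\Phi$ of $A$ with
$\Phi(t_1)=t_1$.

By \eqref{eq:A}, the fixed scheme of $\Phi$ is cut out by the $d-1$ equations
$\Phi(t_i)=t_i$, $2\leq i\leq d$. It therefore contains a curve. Normalizing
this curve, we get a finite extension $\IF'$ of $\IF$ and a local
homomorphism
\[
\psi:A\longrightarrow\IF'[[T]],\qquad\psi\circ\Phi=\psi,
\]
that does not vanish on the maximal ideal. Let $\rho_T$ and $\alpha_T$ be the
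corresponding representations. Then $\rho_T\circ\Phi\cong\rho_T$.

The image of $\rho_T$ is an extension of a subgroup of $\GL_n(\IF)$ by a
pro-$\ell$ group, so its order is prime to $p$. By Grothendieck's
specialization theorem \cite[Exp.~XIII]{SGA1}, the maximal prime-to-$p$
quotients of $\widehat\Gamma$ and of $\pi_1(U_{\bar k})$ are isomorphic,
compatibly with the outer action of Frobenius. Thus $\rho_T$ is a
representation of $\pi_1(U_{\bar k})$ that is conjugate to its Frobenius
transform by an element of the profinite group $\GL_n(\IF'[[T]])$. Sending
Frobenius to this element extends $\rho_T$ continuously to
$\pi_1(U_k)=\pi_1(U_{\bar k})\rtimes\widehat\IZ$.

By Theorem \ref{th:dJ} the group $\rho_T(\Gamma)$ is finite. Its eigenvalues
are roots of unity, so its traces lie in $\IF'$. By \eqref{eq:divides} and
the surjectivity of $G\to\Pi$, the same is true of $\alpha_T$. But these
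traces generate $A$ topologically, so $\psi$ takes its values in $\IF'$. This
contradicts the choice of $\psi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The local structure of the complement}
\label{sec:glue}

We return to the plane curve and to the notation of Section \ref{sec:model}.
Let $\tB\to B$ be the weighted blow-up, that is, the normalized blow-up of
the ideal $(x^b,y^a)$. The map $\pi$ extends to $\tB$ and identifies the
exceptional curve with $E$. The strict transform of $\{f_s=0\}$ meets $E$
only at $s$. When we restrict a local system on $B\setminus C$ to an open
subset of $\tB$, it is understood that $E$ and $C$ are removed.

\begin{proposition}\label{prop:glue}--- Let $\tau:\Lambda\to H$ be a
homomorphism to any group. For each $s\in\Sigma$ let $K_s\in H$ satisfy
\begin{equation}\label{eq:root}
K_sM_s=M_sK_s,\qquad K_s^{n_s}=M_s^{\mu_s}.
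\end{equation}
Then there is a local system with group $H$ on $B\setminus C$ such that
\begin{enumerate}
\item near $E\setminus\Sigma$ it is the pull-back of $\tau$ by $\pi$;
\item on small neighbourhoods of a point $s\in\Sigma$ its monodromy group is
$\langle K_s,M_s\rangle$, and a meridian of any branch of $f_s$ has monodromy
$K_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:factor}, the function $f_s/h_s^{n_s}$ is holomorphic on $\tB$
near $E\setminus\{s\}$ and equal to $1$ on $E\setminus\{s\}$. Let $\Omega_0$
be a neighbourhood of $E\setminus\Sigma$ on which
\begin{equation}\label{eq:close}
|f_s/h_s^{n_s}-1|<1\qquad\text{for all }s\in\Sigma.
\end{equation}
On $\Omega_0$ we take $\pi^*\tau$. It extends across the fibres over
$S\setminus\Sigma$, because $M_s^{\mu_s}=1$ for these.

For $s\in\Sigma$ choose disjoint discs $D_s\subset E$ with
$D_s\cap S=\{s\}$, and put $\Omega_s=\pi^{-1}(D_s)$. After shrinking $B$, the
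sets $\Omega_0$ and $\Omega_s$ cover $\tB$, and $C\cap\Omega_s$ is defined by
$f_s$. Let $k_s$ be a linear combination of $x^b$ and $y^a$ with no zero over
$D_s$, so that $h_s^{\mu_s}/k_s$ is a coordinate on $D_s$ centred at $s$.
Write $w(F,\gamma)$ for the winding number of a function $F$ along a loop
$\gamma$. On $\Omega_s$ we take the local system with monodromy
\[
\gamma\longmapsto K_s^{\,w(f_s,\gamma)}\,M_s^{-w(k_s,\gamma)}.
\]
If $\gamma$ lies in $\Omega_0\cap\Omega_s$, then
$w(f_s,\gamma)=n_s\,w(h_s,\gamma)$ by \eqref{eq:close}. By \eqref{eq:root}
the monodromy along $\gamma$ is then $M_s$ raised to the power
$w(h_s^{\mu_s}/k_s,\gamma)$, which is that of $\pi^*\tau$. So the local
systems can be glued, and (1) holds. Every neighbourhood of $s$ contains a
meridian of each branch of $f_s$, and also a loop in $\Omega_0$ that projects
to a small circle around $s$. This gives (2).
\end{proof}

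\begin{proposition}\label{prop:cycle}--- Suppose that $n_s>1$ for some
$s\in\Sigma$. Then there is a normal surface germ $Y$ and a finite map
$\nu:Y\to B$, unramified outside $C$, such that the dual graph of a
resolution of $Y$ contains a cycle.
\end{proposition}

\begin{proof}
The group $\Lambda$ is a free product of $|S|-1\geq2$ non-trivial cyclic
groups, and it is not $\IZ/2*\IZ/2$. So it has a free normal subgroup
$\Lambda'$ of finite index and of rank $j\geq2$. Let $N=\prod n_s$ and
\[
Q=\Lambda/(\Lambda')^N[\Lambda',\Lambda'].
\]
This finite group contains $(\IZ/N)^j$ as a normal subgroup. Hence the index
of every cyclic subgroup of $Q$ is divisible by $N$.

Let $H$ be the group of permutations of the set $Q$, and let $\tau$ be the
action of $\Lambda$ by translation. It defines a connected branched covering
$E'\to E$. For $s\in\Sigma$ the cycles of $M_s$ all have the same length $m$,
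and their number is divisible by $n_s$. Group them into packets of $n_s$
cycles. Identify each packet with $\IZ/m\times\{1,\dots,n_s\}$ in such a way
that $M_s(c,i)=(c+1,i)$, and set
\[
K_s(c,i)=(c,i+1)\quad(i<n_s),\qquad K_s(c,n_s)=(c+\mu_s,1).
\]
Then \eqref{eq:root} holds, and the orbits of $\langle K_s,M_s\rangle$ are
the packets. Proposition \ref{prop:glue} gives a connected finite covering of
$B\setminus C$. Let $Y$ and $\widetilde Y$ be the normalizations of $B$ and
of $\tB$ in this covering, and let $E''$ be the exceptional curve of
$\widetilde Y\to Y$.

By part (1) of that proposition, $E''$ coincides with $E'$ over
$E\setminus S$. So $E''$ is irreducible, with normalization $E'$, and its
branches over $s\in\Sigma$ correspond to the cycles of $M_s$. By part (2) and
the normality of $\widetilde Y$, its points over $s$ correspond to the
packets. Hence $E''$ has $n_s$ branches at each of these points. Take such a
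point with $n_s>1$, and a resolution of $\widetilde Y$ on which the
exceptional curve over $Y$ has simple normal crossings. The fibre over the
point is connected and meets the strict transform of $E''$ at least twice.
This gives a cycle in the dual graph.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The pencil and the weighted tangent cone}
\label{sec:pencil}

Let $\tau$ be as in Lemma \ref{lem:tau}. For $s\in\Sigma$ choose a solution
$K_s$ of \eqref{eq:root} that is diagonal in a basis of eigenvectors of
$M_s$. The ratio $\kappa_s$ of its eigenvalues can be any $n_s$-th root of
$\lambda_s^{\mu_s}$. Since $\lambda_s$ is not a root of unity, at most one of
these roots is a power of $\lambda_s$. So we can arrange that
\begin{equation}\label{eq:kappa}
\kappa_s\notin\lambda_s^{\IZ}\qquad\text{whenever }n_s>1.
\end{equation}
Let $V$ be the local system of rank two given by Proposition
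\ref{prop:glue}. The monodromy of $\IP V$ is Zariski dense on every small
ball, and it is abelian near each point of $E$.

We use the following theorem of Loray, Pereira and Touzet
\cite[Theorem~A]{LPT}, which complements \cite{CS}.

\begin{theorem}\label{th:LPT}--- Let $W$ be an $\SL_2(\IC)$-local system with
Zariski dense monodromy on a smooth quasi-projective variety $U$. Suppose
that its monodromy around some divisor at infinity is not quasi-unipotent.
Then, after replacing $U$ by a dense Zariski open subset, there is a morphism
$g$ from $U$ to a smooth curve, and a $\PGL_2(\IC)$-local system $\sigma$ on
this curve, such that $\IP W\cong g^*\sigma$.
\end{theorem}

\begin{lemma}\label{lem:indet}--- Let $\sigma$ be a $\PGL_2(\IC)$-local
system with Zariski dense monodromy on a Zariski open subset of a smooth
projective curve $D$. Let $g:(\IC^2,0)\dashrightarrow D$ be a non-constant
meromorphic germ, and consider $g^*\sigma$ on the complement of a curve in a
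small ball. If $g$ is holomorphic, its monodromy is cyclic. Otherwise
$D\cong\IP^1$ and its monodromy is Zariski dense.
\end{lemma}

\begin{proof}
In the first case the ball maps into a disc with at most one puncture. In the
second, blow up points until $g$ is a morphism. Some exceptional component,
which is rational, then dominates $D$. After removing finitely many points
from both curves we have a finite unramified covering, and loops upstairs can
be pushed off the exceptional divisor. So the monodromy group of $g^*\sigma$
has finite index in that of $\sigma$.
\end{proof}

\begin{proposition}\label{prop:cone}--- If $V$ is algebraizable, then $C$ is
quasi-homogeneous.
\end{proposition}

\begin{proof}
Take an algebraic model $(X,U,W)$ of $V$. After shrinking $U$, the local
system $\det W$ is given by an algebraic connection $d+\omega$ on the trivial
line bundle, and $d+\omega/2$ defines a square root of it. So a twist of $W$
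has monodromy in $\SL_2(\IC)$. The branches of $C$ lie in $X\setminus U$, and
no $\kappa_s$ is a root of unity. Theorem \ref{th:LPT} therefore gives
\begin{equation}\label{eq:pullback}
\IP V\cong g^*\sigma
\end{equation}
outside a curve in $B$. By Lemma \ref{lem:indet}, $g$ takes values in $\IP^1$
and is not holomorphic at the origin. Write $g=F_1/F_2$ with coprime germs
$F_1,F_2$ vanishing at $0$. Let $\delta>0$ be the smaller of their weighted
orders, and let $\bar F_1,\bar F_2$ be their parts of degree $\delta$.

We claim that $\bar F_1$ and $\bar F_2$ have no common zero $v_0\neq0$.
Suppose they do. Let $z\mapsto v(z)$ be a small holomorphic disc through
$v_0=v(0)$, transverse to the orbit of $v_0$, and put
$\chi(t,z)=t\cdot v(z)$. Then
\[
F_i\circ\chi=t^\delta G_i(t,z),\qquad G_i(0,z)=\bar F_i(v(z)).
\]
The germs $G_1$ and $G_2$ vanish at $(0,0)$. They have no common zero with
$t\neq0$, and $t$ does not divide both. So $g\circ\chi$ is not holomorphic,
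and $\chi^*\IP V$ has dense monodromy by Lemma \ref{lem:indet}. But $\chi$
lifts to $\tB$ and maps into a small neighbourhood of the point
$\pi(v_0)\in E$, where the monodromy of $V$ is abelian. This proves the
claim.

Consequently $\bar F_1/\bar F_2=\varphi\circ\pi$ for a non-constant morphism
$\varphi:E\to\IP^1$, and $g$ extends holomorphically to $\tB$ with
$g|_E=\varphi$. Push a small circle around $s\in E$ off the curve $E$, and
evaluate both sides of \eqref{eq:pullback} on the resulting loop. By
Proposition \ref{prop:glue}(1) we obtain \eqref{eq:conj}. So $\varphi$ is an
isomorphism by Proposition \ref{prop:primitive}, and we use it to identify
the target of $g$ with $E$.

For $s\in E$ let $F_s$ be the linear combination of $F_1$ and $F_2$ that
defines $g^{-1}(s)$, normalized so that
\begin{equation}\label{eq:ini}
\ini(F_s)=h_s^{\mu_s}.
\end{equation}
Around a branch that has multiplicity $m$ in $F_s$, the monodromy of $\IP V$
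is conjugate to $\IP M_s^m$. Around a branch that lies in no member of the
pencil it is trivial.

Let $s\in\Sigma$. A branch of $f_s$ has non-trivial projective monodromy, so
it lies in a member of the pencil, and by \eqref{eq:ini} this member is
$F_s$. Comparing eigenvalues gives $\kappa_s=\lambda_s^{\pm m}$. By
\eqref{eq:kappa} we have $n_s=1$, so $f_s$ is irreducible. Conversely, every
branch of $F_s$ has non-trivial monodromy and so belongs to $C$, hence to
$f_s$. It follows that $F_s$ is $f_s^{\mu_s}$ times a unit.

Let $s\in S\setminus\Sigma$. By \eqref{eq:ini} no branch of $F_s$ belongs to
$C$, so these branches have trivial monodromy. As $\IP M_s$ has order
$\mu_s$, their multiplicities are divisible by $\mu_s$.

Thus $F_s$ is a $\mu_s$-th power for every $s\in E$. In particular, the
members corresponding to the two axes can be written as $\xi^b$ and $\eta^a$,
with $\ini(\xi)=x$ and $\ini(\eta)=y$. The linear part of $(\xi,\eta)$ is
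unipotent, so $\xi$ and $\eta$ are coordinates. In these coordinates $C$ is
the union of the zero sets of the $F_s$, $s\in\Sigma$, and each $F_s$ is a
linear combination of $\xi^b$ and $\eta^a$.
\end{proof}

\noindent{\sl End of the proof of Theorem} \ref{th:main}:
If $C$ has a weighted homogeneous equation $f$, the inclusion of
$B\setminus C$ in $\{f\neq0\}\subset\IC^2$ is a homotopy equivalence. Every
local system then extends to this affine surface, which proves (1). Part (2)
is Proposition \ref{prop:cone}.

Suppose that $C$ is not semi-quasi-homogeneous. Then some $n_s$ in
\eqref{eq:factor} exceeds $1$. Let $\nu:Y\to B$ be as in Proposition
\ref{prop:cycle}. The fundamental group of the dual graph of $Y$ surjects
onto $\IZ$, so it has a character that takes a transcendental value. Let $L$
be the corresponding local system of rank one on $Y\setminus\nu^{-1}(C)$, and
let $V'$ be an irreducible local subsystem of $\nu_*L$. By adjunction, $L$ is
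a quotient of $\nu^*V'$.

Assume that $V'$ is a subquotient of $W$ for some algebraic model $(X,U,W)$.
By Proposition \ref{prop:local}(1), the restriction of $\nu$ to $B\cap U$ is
defined over an \'etale neighbourhood of $o$. Normalizing, we realize $Y$ as
a germ of a normal algebraic surface $X'$ that is quasi-finite over $X$. The
pull-back of $W$ is a local system on a dense Zariski open subset of $X'$,
and near the given point it has $L$ as a subquotient. This contradicts
Theorem \ref{th:rigid} and proves (3).\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{The local fundamental group}

We keep the notation of \eqref{eq:groups}. Let $K\subset\IC$ be a field with
algebraic closure $\IC$, over which $X$, $o$, $U$, $\tX$ and all strata of
$Z$ are defined, and form $\ku=U\times_X\Spec\ko^h_{X,o}$ over $K$. The
following facts are standard.

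\begin{proposition}\label{prop:local}---
\begin{enumerate}
\item Analytification is an equivalence between the finite \'etale coverings
of $\ku_\IC$ and the finite coverings of $B\cap U$. Thus
$\pi_1(\ku_\IC)=\widehat G$.
\item The homomorphism $\widehat G\to\widehat\Pi$ extends to $\pi_1(\ku)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We work over $\IC$, and we may assume that $\tX\setminus U$ is a divisor
with simple normal crossings. Fix $N\geq1$, and consider the coverings whose
ramification indices along this divisor divide $N$. On a finite affine cover
of $\tX$ choose equations for its components, and adjoin their $N$-th roots
to the function field. Let $X_1$ be the normalization of $\tX$ in this Galois
extension. By Abhyankar's lemma our coverings become \'etale over $X_1$.
Hence, in the algebraic as in the analytic setting, they correspond to the
equivariant \'etale coverings of $X_1$ whose quotient is unramified over $U$.

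It remains to compare the finite \'etale coverings of
$X_1\times_X\Spec\ko^h_{X,o}$ with those of $X_1\times_XB$. Both are
equivalent to the finite coverings of the fibre of $X_1$ over $o$. For the
first this follows from proper base change over a henselian ring
\cite[Theorem~3.1]{Ar} and Riemann's existence theorem
\cite[Exp.~XII]{SGA1}. For the second it holds because $X_1\times_XB$
retracts onto that fibre when $B$ is small.

(2) A finite covering of $\Delta$ prescribes a way of gluing copies of the
components of $Z$. Since the strata are defined over $K$, the result is a
finite \'etale covering of $Z$ over $K$, which depends functorially on the
given covering. By proper base change it lifts uniquely to
$\tX\times_X\Spec\ko^h_{X,o}$, and we restrict it to $\ku$. This functor
defines the required homomorphism $\pi_1(\ku)\to\widehat\Pi$.
\end{proof}

\end{document}
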